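\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\ent}{\mathsf{h}}

\begin{document}

\title{An Elementary Proof of the Degrees of Freedom of the $K$-pair-user Two-way Interference Channel with and without a MIMO Relay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the $K$-pair-user two-way interference channel (TWIC), $K$ pairs of full-duplex users exchange messages and may adapt their inputs to what they have heard. Cheng and Devroye showed that this network has $K$ degrees of freedom (DoF), with or without a causal MIMO relay. We give a short, self-contained proof. For achievability, the users superpose many layers of one finite alphabet, and a union bound over random layer weights separates the received points. This handles constant and time-varying channels together, and replaces the Diophantine approximation or fractal geometry previously used for constant channels. For the converse, one receiver simulates the network from a single complex number per slot, so that one application of Fano's inequality covers both the relay-free and the causal-relay models. The $2K$ DoF of the network with an instantaneous $2K$-antenna relay follow from the same tools and a matrix identity.
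\end{abstract}

\section{Introduction}

A full-duplex radio listens while it transmits. On a single Gaussian link this lets both directions run at their one-way capacities, and nothing is gained by adapting to past outputs \cite{Han}. When several pairs share the medium, adaptation could matter more, since a user may forward or cancel signals that it has overheard.

Cheng and Devroye \cite{CD} showed that it does not matter at the level of the degrees of freedom (DoF), the coefficient of $\log P$ in the sum capacity at high power $P$. The $K$-pair-user two-way interference channel (TWIC) has $K$ DoF, exactly as many as two separate $K$-user interference channels (ICs). Their converse is a long entropy calculation. Their achievability is imported from two different alignment theorems, one for time-varying gains \cite{CJ} and one for constant gains \cite{Motahari}, and the second rests on a Khintchine--Groshev theorem for manifolds. Our aim is to prove both halves using only counting, the law of large numbers and textbook entropy inequalities.

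\subsection{Contributions}

The DoF values below are those of \cite{CD}. What we contribute is their derivation.

1) We prove that the TWIC has $K$ DoF without quoting any alignment theorem. The usual obstacle is to bound the minimum distance of a received constellation whose integer coefficients grow with $P$. We keep the coefficients bounded, let the number of layers grow instead, and weight the layers independently at random. The distance bound then takes a few lines (Lemma~\ref{lem:weights}). The scheme works one slot at a time, so it does not matter whether the gains vary. The converse reduces to one reconstruction step and the comparison of two scalar variances.

2) We obtain $2K$ DoF with an instantaneous $2K$-antenna relay by writing the one-shot scheme of \cite{CD} as a single matrix product, with noise and power accounted for. The same product gives $M$ DoF with $M\leq 2K$ antennas.

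3) We show that a causal MIMO relay needs no separate converse. The relay-free argument applies unchanged, with no transformation of the network and no cases.

\subsection{Related Work}

Aligning interference along monomials in the channel gains is due to Cadambe and Jafar \cite{CJ}. Motahari \emph{et al.} \cite{Motahari} used integer combinations of such monomials for constant real channels, and Maddah-Ali \cite{MA} carried the technique to complex gains. Our alphabet is of this type. Wu, Shamai and Verd\'u \cite{WSV} rederived the constant-channel result through information dimension, still using Diophantine approximation.

The construction closest to ours is that of Stotz and B\"olcskei \cite{SB}, developed further in \cite{Gul}. They superpose layers of a fixed monomial alphabet with geometric weights $1,\lambda,\lambda^2,\ldots$, and analyze the result with Hochman's theorem on self-similar measures \cite{Hochman}. We differ in choosing the weights independently of one another, which makes dimension theory unnecessary. The principle that a random projection preserves size is classical \cite{Marstrand}. Within alignment, auxiliary multipliers have been used to separate a fixed number of streams \cite{Wang}, union bounds over the channel gains appear in \cite{NM}, and ill-conditioned slots are discarded in \cite{SA}. We know of no earlier proof of $K/2$ DoF for almost all constant ICs that avoids both Diophantine approximation and fractal geometry.

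Our converse is a streamlined instance of a known method. Letting one receiver decode two messages is the idea of Carleial's bound \cite{Carleial}. Summing over pairs appears in \cite{HMN}, and relays and feedback are treated in \cite{CJrelay}. Genies that reveal linear combinations of noises are used in \cite{LLSW,Mohajer,CD}, and adaptive signals are rebuilt slot by slot for three-way channels in \cite{CMS,Elmahdy}. We rebuild all outputs at once and take the genie's noise to be an orthogonal projection, which removes the bookkeeping.

\subsection{Outline}

Section~\ref{sec:model} sets out the model. Section~\ref{sec:main} proves the main theorem. Sections~\ref{sec:inst} and~\ref{sec:causal} add an instantaneous and a causal relay, respectively, and Section~\ref{sec:conc} concludes.

\section{System Model}
\label{sec:model}

We use the model of \cite{CD}. Logarithms are to base $2$, $\ent(\cdot)$ is differential entropy, $^*$ is conjugate transpose, and $Y^k=(Y[1],\ldots,Y[k])$.

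\subsection{The two-way interference channel}

There are $2K$ single-antenna users, where $K\geq2$.\footnote{This is implicit in \cite{CD}. A single pair suffers no interference and has $2$ DoF.} Users $1$ and $2$ are partners, as are $3$ and $4$, and so on. The partner of $i$ is written $i'$. Every user hears the $K$ users of the opposite parity. With $N=2K$, the vector of outputs in slot $k$ is
\begin{equation}
\mathbf Y[k]=\sum_{i=1}^{N}\mathbf h_i[k]X_i[k]+\mathbf Z[k],
\label{eq:model}
\end{equation}
where the $\mathbf Z[k]\sim\mathcal{CN}(\mathbf 0,\mathbf I)$ are independent. The $j$th entry $h_{ij}[k]$ of $\mathbf h_i[k]$ is the gain from $i$ to $j$. It is zero if there is no link from $i$ to $j$, and otherwise $0<a\leq|h_{ij}[k]|\leq b<\infty$ for constants $a,b$. All nodes know the gains.

User $i$ has a uniform message $W_i$ of rate $R_i$ for user $i'$. The messages are independent of each other and of the noise. The input $X_i[k]$ is a function of $(W_i,Y_i^{k-1})$ and satisfies $E|X_i[k]|^2\leq P$. After $n$ slots, user $i'$ estimates $W_i$ from $(W_{i'},Y_{i'}^n)$. Rates are achievable if the probability $p_n$ that some estimate is wrong can be made to tend to zero. With $C(P)$ the supremum of achievable sum rates, the DoF is
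\[
\limsup_{P\to\infty}\frac{C(P)}{\log P}.
\]

\subsection{The two-way interference channel with a MIMO relay}

A relay has $M$ antennas and no message. We number its antennas $2K+1,\ldots,2K+M$ and keep \eqref{eq:model}, now with $N=2K+M$. Each relay antenna has links to and from every user, and none to the relay itself. The relay's input $\mathbf X_R[k]$ is a function of its outputs $\mathbf Y_R^{k-1}$ if it is \emph{causal}, and of $\mathbf Y_R^{k}$ if it is \emph{instantaneous}. It satisfies $E\|\mathbf X_R[k]\|^2\leq P_R$, where $\log P_R/\log P\to1$. Without a relay we put $P_R=0$.

\subsection{Types of channel gains}
\label{sec:gains}

Let $\mathbf g[k]$ list the gains of all links in slot $k$. We treat the sequence $(\mathbf g[k])$ as given, so statements about random gains hold almost surely. Our converses hold for every sequence. For achievability we assume that the sequence is generic, in the following sense.

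\begin{definition}
The gains are \emph{generic} if, for every nonzero polynomial $F$ with integer coefficients and every $\epsilon>0$, there is a $\delta>0$ such that, for all large $n$, at most $\epsilon n$ slots $k\leq n$ have $|F(\mathbf g[k])|<\delta$.
\end{definition}

This covers the following models, the first two being those of the achievability theorems invoked in \cite{CD}.
\begin{itemize}
\item \emph{Almost all constant gains}, real or complex. There are countably many $F$, and each vanishes on a null set. The same argument covers finitely many frequency bands used in turn.
\item \emph{Gains i.i.d.\ over time with a continuous law}, meaning a joint density or independent atomless entries. Here $\Pr(|F(\mathbf g[1])|<\delta)\to\Pr(F(\mathbf g[1])=0)=0$ as $\delta\to0$, and the strong law of large numbers applies.
\item \emph{Independent gains whose laws depend on the link and the slot}, provided that $\Pr(|h_{ij}[k]-z|<\eta)\to0$ as $\eta\to0$, uniformly in the link, $k$ and $z$. Regard $F$ as a polynomial of degree $d$ in one variable, with leading coefficient $F_0$. If $|F|<\theta\eta^d$, then either $|F_0|<\theta$ or that variable lies within $\eta$ of one of $d$ roots determined by the other variables. Induction on the number of variables gives $\sup_k\Pr(|F(\mathbf g[k])|<\delta)\to0$, and the strong law again applies.
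\end{itemize}
The wording of \cite{CD} allows continuous laws that change with time in an arbitrary way. Some uniformity must be understood there: Remark~\ref{rem:degenerate} shows that the theorem is false without it.

\section{DoF of the $K$-pair-user two-way IC}
\label{sec:main}

The idea of the scheme is to let users send polynomials in the interfering gains. Multiplying by one more such gain barely enlarges the set of polynomials, so all the interference together occupies about as much room as the desired signal. The idea of the converse is that, once all messages but one are known, the network has only one unknown input per slot, and any receiver that hears this input can follow everything that happens.

\begin{theorem}[{\cite[Theorem 1]{CD}}]
\label{thm:main}
For generic gains, constant or time-varying, the $K$-pair-user TWIC satisfies $C(P)=K\log P+o(\log P)$. In particular, its DoF is $K$.
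\end{theorem}

We prepare achievability with two lemmas. The first is Gilbert's greedy argument \cite{Gilbert}, and reduces the problem to a single slot. Throughout, fix $0<\epsilon<1/4$ and a constant $\rho$ with $\Pr(\|\mathbf Z[k]\|\geq\rho)<\epsilon$.

\begin{lemma}
\label{lem:outer}
Suppose that, for all large $n$, all but at most $\epsilon n$ of the first $n$ slots are designated good. Suppose that in each good slot the active users can each send any one of $q$ symbols within the power constraints, and that their partners recover these symbols whenever $\|\mathbf Z[k]\|<\rho$. Then every active user achieves rate $(1-4\epsilon)\log q-1$.
\end{lemma}

\begin{IEEEproof}
A Hamming ball of radius $4\epsilon n$ contains at most $2^nq^{4\epsilon n}$ words of length $n$. Greedy selection therefore gives at least $2^{-n}q^{(1-4\epsilon)n}$ words at pairwise distances greater than $4\epsilon n$. Use them as codewords, with all nodes silent in slots that are not good. By the law of large numbers, with probability tending to one at most $2\epsilon n$ symbols of each word are lost or wrong, and the code corrects these.
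\end{IEEEproof}

The second lemma takes the place of Diophantine approximation. Its point is that the spacing $\delta$, however small, is paid for once and not once per layer.

\begin{lemma}
\label{lem:weights}
Let $\Delta\subset\mathbb C$ contain $0$ and have at most $B$ elements, the nonzero ones having modulus at least $\delta>0$. For every $r\geq1$ there are $t_1,\ldots,t_r$ in the unit disc such that
\[
|t_1d_1+\cdots+t_rd_r|\geq\delta B^{-r/2}\qquad\text{for all nonzero }(d_1,\ldots,d_r)\in\Delta^r.
\]
\end{lemma}

\begin{IEEEproof}
Draw the $t_l$ independently and uniformly from the unit disc. Fix a vector with $d_l\neq0$ and condition on all weights except $t_l$. The inequality fails only if $t_l$ falls in a certain disc of radius at most $B^{-r/2}$, which has probability at most $B^{-r}$. There are fewer than $B^r$ nonzero vectors, so with positive probability it fails for none.
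\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]

\emph{1) Achievability.}
Attach a formal variable $x_{ij}$ to each link. Call it a \emph{cross} variable if $j\neq i'$; there are $m=2K(K-1)$ of these. Fix $L\geq2$. Let $\mathcal S_L$ be the set of the $L^m$ monomials in the cross variables with every exponent less than $L$. Let $\mathcal A$ be the set of their linear combinations with coefficients in $\{0,\ldots,L-1\}$.

If each user $i$ picks $f_i\in\mathcal A$, the channel to user $j$ forms the polynomial
\begin{equation}
F_j=x_{j'j}f_{j'}+\sum_{i\neq j',\ i-j\text{ odd}}x_{ij}f_i.
\label{eq:poly}
\end{equation}
The desired $f_{j'}$ can be read from $F_j$ as the coefficient of $x_{j'j}$, since that variable occurs nowhere else. The monomials of $F_j$ lie in $x_{j'j}\mathcal S_L\cup\mathcal S_{L+1}$, and its coefficients are integers in $[0,KL)$. Let $\mathcal D$ collect, over all $j$, the differences of two possible polynomials $F_j$. Then
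\begin{equation}
|\mathcal D|\leq B:=2K(2KL)^{2(L+1)^m},\qquad
\frac{\log|\mathcal A|}{\log B}=\frac{L^m\log L}{\log B}\longrightarrow\frac12\quad(L\to\infty).
\label{eq:count}
\end{equation}

Call slot $k$ good if $|F(\mathbf g[k])|\geq\delta$ for every nonzero $F\in\mathcal D$. As $\mathcal D$ is finite and the gains are generic, we can fix $\delta>0$ so that good slots are as frequent as Lemma~\ref{lem:outer} requires.

In a good slot, all users take the same weights $t_1,\ldots,t_r$, given by Lemma~\ref{lem:weights} for $\Delta=\{F(\mathbf g[k]):F\in\mathcal D\}$. Put $\gamma=2\rho B^{r/2}/\delta$. User $i$ sends a symbol $(f_{i,1},\ldots,f_{i,r})\in\mathcal A^r$ as
\[
X_i[k]=\gamma\sum_{l=1}^r t_lf_{i,l}(\mathbf g[k]),
\qquad\text{so that}\qquad
Y_j[k]=\gamma\sum_{l=1}^r t_lF_{j,l}(\mathbf g[k])+Z_j[k],
\]
where $F_{j,l}$ is \eqref{eq:poly} for layer $l$. The difference of two distinct tuples $(F_{j,1},\ldots,F_{j,r})$ evaluates to a nonzero vector of $\Delta^r$, so their noiseless outputs are at least $2\rho$ apart. If $\|\mathbf Z[k]\|<\rho$, user $j$ therefore recovers the tuple, and from it the partner's symbol.

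We have $|X_i[k]|^2\leq c\,r^2B^r$, with $c$ independent of $r$, $k$ and $P$, because $\mathcal A$ is finite and the gains are bounded. The largest $r$ with $c\,r^2B^r\leq P$ satisfies $r\sim\log P/\log B$ as $P\to\infty$. Lemma~\ref{lem:outer} with $q=|\mathcal A|^r$ now gives
\[
\liminf_{P\to\infty}\frac{C(P)}{\log P}\geq 2K(1-4\epsilon)\frac{\log|\mathcal A|}{\log B}.
\]
By \eqref{eq:count}, the right side tends to $K$ as $\epsilon\to0$ and $L\to\infty$.

\smallskip
\emph{2) Converse.}
Apart from the power constraints, we use only the following property of the encoders:
\begin{equation}
X_i[k]\text{ is a function of }\mathbf Y^{k-1}\text{ and, if $i$ is a user, of }W_i.
\label{eq:causal}
\end{equation}
Fix distinct users $u,w$ of the same parity and let $v=w'$, so that $v$ hears $u$. Split the noise into its components along and orthogonal to $\mathbf h_u[k]$:
\[
\mathbf Z[k]=\mathbf h_u[k]S[k]+\mathbf V[k],\qquad S[k]=\frac{\mathbf h_u[k]^*\mathbf Z[k]}{\|\mathbf h_u[k]\|^2}.
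\]
Then $S[k]\sim\mathcal{CN}(0,\|\mathbf h_u[k]\|^{-2})$ is independent of $\mathbf V[k]$. With $T[k]=X_u[k]+S[k]$, the channel becomes
\begin{equation}
\mathbf Y[k]=\mathbf h_u[k]T[k]+\sum_{i\neq u}\mathbf h_i[k]X_i[k]+\mathbf V[k].
\label{eq:split}
\end{equation}

Let $G$ consist of $\mathbf V^n$ and all messages other than $W_u,W_w$. An observer of $(Y_v^n,G)$ can decode both missing messages. It first runs the decoder of user $v$ to obtain $W_w$. It then computes $\mathbf Y[1],\mathbf Y[2],\ldots$ in turn: given $\mathbf Y^{k-1}$, property \eqref{eq:causal} supplies every $X_i[k]$ with $i\neq u$, row $v$ of \eqref{eq:split} supplies $T[k]$, and \eqref{eq:split} then supplies $\mathbf Y[k]$. Finally it runs the decoder of user $u'$ to obtain $W_u$.

This procedure succeeds whenever the original code does, and $G$ is independent of $(W_u,W_w)$. Fano's inequality gives
\begin{align}
(1-p_n)\,n(R_u+R_w)-1
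&\leq I(W_u,W_w;Y_v^n\mid G)\nonumber\\
&\overset{(a)}{\leq}\sum_{k=1}^n\big[\ent(Y_v[k])-\ent(h_{uv}[k]S[k])\big]\nonumber\\
&\overset{(b)}{\leq}n\log\frac{1+Nb^2(2KP+P_R)}{a^2/(Nb^2)}.
\label{eq:pair}
\end{align}
For (a), expand by the chain rule, drop the conditioning in each positive term, and add $S^{k-1}$ to the conditioning in each negative term. The messages, $\mathbf V^n$ and $S^{k-1}$ determine $\mathbf Y^{k-1}$ and all inputs in slot $k$, so all that remains random in $Y_v[k]$ is the independent term $h_{uv}[k]S[k]$. For (b), that term is Gaussian with variance at least the denominator. The numerator bounds $E|Y_v[k]|^2$ by the Cauchy--Schwarz inequality, and $\ent(Y)\leq\log(\pi eE|Y|^2)$.

Letting $n\to\infty$ gives $R_u+R_w\leq\log(P+P_R)+O(1)$. Averaging over all pairs $u,w$ of the same parity yields
\begin{equation}
C(P)\leq K\log(P+P_R)+O(1).
\label{eq:upper}
\end{equation}
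Here $P_R=0$, and the theorem follows.
\end{IEEEproof}

\begin{remark}
The scheme is non-adaptive and uses only the gains of the current slot. Restricted to one direction, it proves that the one-way $K$-user IC achieves $K/2$ DoF in both settings \cite{CJ,Motahari}.
\end{remark}

\begin{remark}
\label{rem:degenerate}
Continuity of the law in each slot does not by itself give $K$ DoF. Let the gains in slot $k$ be independent and uniform on the disc of radius $2^{-k}$ about $1$. The outputs and messages of the even users suffice to decode all odd messages. Given all messages and past noises, these outputs have entropy $K\log(\pi e)$ per slot. Subtracting $Y_2[k]$ from the other even outputs preserves joint entropy, so Fano's inequality gives
\[
(1-p_n)\,n\sum_{i\text{ odd}}R_i-1\leq\sum_{k=1}^n\Big[\ent(Y_2[k])+\sum_{s=2}^K\ent(Y_{2s}[k]-Y_2[k])-K\log(\pi e)\Big].
\]
Now $E|Y_2[k]|^2\leq1+3K^2P$, while $E|Y_{2s}[k]-Y_2[k]|^2\leq2+4^{1-k}K^2P\to2$ as $k\to\infty$. The odd rates thus sum to at most $\log(1+3K^2P)+K-1$, and likewise the even rates. The DoF is at most $2$ for every $K$, which is why Section~\ref{sec:gains} excludes laws that degenerate over time.
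\end{remark}

\section{DoF of the $K$-pair-user two-way IC with an instantaneous MIMO relay}
\label{sec:inst}

An instantaneous linear relay adds a matrix to the channel matrix. With enough antennas, it can add any matrix it chooses.

\subsection{A relay with $2K$ antennas}

\begin{theorem}[{\cite[Theorem 2]{CD}}]
\label{thm:inst}
For generic gains and an instantaneous relay with $M=2K$ antennas, the DoF of the TWIC is $2K$.
\end{theorem}

\begin{IEEEproof}

\emph{1) Converse.}
Fix a user $u$. Give an observer $T^n$, $\mathbf V^n$ and all messages except $W_u$, in the notation of \eqref{eq:split}. In each slot it computes, in order, the inputs of the other users, the relay's outputs (which involve no relay input), the relay's inputs and the users' outputs. It can therefore decode $W_u$. Since $E|T[k]|^2\leq P+\|\mathbf h_u[k]\|^{-2}$, the calculation \eqref{eq:pair} with $T$ in place of $Y_v$ and $S$ in place of $h_{uv}S$ gives $R_u\leq\log(1+Nb^2P)$, whatever the relay's power.

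\smallskip
\emph{2) Achievability.}
Omit the slot index and put $\mathbf X=(X_1,\ldots,X_M)^T$ and $\mathbf Y'=(Y_{1'},\ldots,Y_{M'})^T$. Then
\[
\mathbf Y_R=\mathbf U\mathbf X+\mathbf Z_R,\qquad
\mathbf Y'=\mathbf H\mathbf X+\mathbf D\mathbf X_R+\mathbf Z'
\]
for $M\times M$ gain matrices $\mathbf U,\mathbf H,\mathbf D$. The product $\det\mathbf U\det\mathbf D$ is a nonzero integer polynomial in the link gains. Call a slot good if its modulus is at least $\delta$, with $\delta>0$ small enough for Lemma~\ref{lem:outer}. In a good slot the relay sends
\begin{equation}
\mathbf X_R=\mathbf D^{-1}(\mathbf I-\mathbf H)\mathbf U^{-1}\mathbf Y_R,
\qquad\text{so that}\qquad
\mathbf Y'=\mathbf X+(\mathbf I-\mathbf H)\mathbf U^{-1}\mathbf Z_R+\mathbf Z'.
\label{eq:relay}
\end{equation}
By Cramer's rule, the inverses are bounded uniformly over good slots. Hence there is a constant $c\geq1$ such that $\|\mathbf Y'-\mathbf X\|\leq c\|\mathbf Z\|$, and such that $E\|\mathbf X_R\|^2\leq c(1+Q)$ whenever all users obey $|X_i|^2\leq Q$.

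Take $Q=\min(P,P_R)/c-1$. Let each user signal with the points of a square grid of spacing $2c\rho$ that lie in the disc of radius $\sqrt Q$. There are $q=P^{1+o(1)}$ such points, all power constraints hold, and rounding recovers every symbol when $\|\mathbf Z\|<\rho$. Lemma~\ref{lem:outer} gives $M(1-4\epsilon)$ DoF, and $\epsilon$ is arbitrary.
\end{IEEEproof}

\subsection{Comments on relays with fewer antennas}

The case $K=2$, $M=3$ of the next statement is \cite[Theorem 3]{CD}. We make no claim of optimality when $M<2K$.

\begin{theorem}
For generic gains, an instantaneous relay with $M\leq2K$ antennas makes $M$ DoF achievable.
\end{theorem}

\begin{IEEEproof}
Let users $M+1,\ldots,2K$ listen without transmitting. The achievability proof of Theorem~\ref{thm:inst}, including \eqref{eq:relay}, then applies as written.
\end{IEEEproof}

\section{DoF of the $K$-pair-user two-way IC with a causal MIMO relay}
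\label{sec:causal}

A delay of one slot at the relay removes the gain of Section~\ref{sec:inst}. The relay's input is then known to any observer who has followed the network up to the previous slot.

\begin{theorem}[{\cite[Theorem 4]{CD}}]
For generic gains between the users and a causal relay with any fixed number of antennas, the DoF of the TWIC is $K$.
\end{theorem}

\begin{IEEEproof}
For achievability, keep the relay silent and use Theorem~\ref{thm:main}. For the converse, each relay input in slot $k$ is a function of $\mathbf Y^{k-1}$, so \eqref{eq:causal} holds for all $N=2K+M$ inputs. Thus \eqref{eq:upper} applies, and $\log(P+P_R)/\log P\to1$.
\end{IEEEproof}

\begin{remark}
Property \eqref{eq:causal} lets every encoder see all past outputs, and the derivation of \eqref{eq:upper} never uses the absence of a link. The bound therefore still holds with full output feedback to the encoders (but not to the decoders), and with bounded links between users of the same parity.
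\end{remark}

\section{Conclusion}
\label{sec:conc}

We have given elementary proofs of the DoF theorems of Cheng and Devroye. Achievability of $K$ DoF comes from a count of polynomials and a union bound over layer weights, for constant and time-varying gains alike. The matching converse, with or without a causal relay, comes from letting one receiver simulate the network. An instantaneous relay with $2K$ antennas escapes this bound and reaches $2K$ DoF by turning the end-to-end channel matrix into the identity. These arguments do not determine the optimal DoF for instantaneous relays with fewer antennas.

\begin{thebibliography}{99}

\bibitem{Han}
T.~S. Han, ``A general coding scheme for the two-way channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~30, pp. 35--44, 1984.

\bibitem{CD}
Z.~Cheng and N.~Devroye, ``The degrees of freedom of the $K$-pair-user full-duplex two-way interference channel with and without a MIMO relay,'' arXiv:1311.6880, 2013.

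\bibitem{CJ}
V.~R. Cadambe and S.~A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~8, pp. 3425--3441, 2008.

\bibitem{Motahari}
A.~S. Motahari, S.~Oveis-Gharan, M.~A. Maddah-Ali, and A.~K. Khandani, ``Real interference alignment: Exploiting the potential of single antenna systems,'' arXiv:0908.2282, 2009.

\bibitem{MA}
M.~A. Maddah-Ali, ``On the degrees of freedom of the compound MIMO broadcast channels with finite states,'' arXiv:0909.5006, 2009.

\bibitem{WSV}
Y.~Wu, S.~Shamai (Shitz), and S.~Verd\'u, ``Information dimension and the degrees of freedom of the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~1, pp. 256--279, 2015.

\bibitem{SB}
D.~Stotz and H.~B\"olcskei, ``Characterizing degrees of freedom through additive combinatorics,'' arXiv:1506.01866, 2015.

\bibitem{Gul}
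R.~G\"ul, D.~Stotz, S.~A. Jafar, H.~B\"olcskei, and S.~Shamai (Shitz), ``Canonical conditions for $K/2$ degrees of freedom,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~3, 2022.

\bibitem{Hochman}
M.~Hochman, ``On self-similar sets with overlaps and inverse theorems for entropy,'' \emph{Ann. of Math.}, vol.~180, no.~2, pp. 773--822, 2014.

\bibitem{Marstrand}
J.~M. Marstrand, ``Some fundamental geometrical properties of plane sets of fractional dimensions,'' \emph{Proc. London Math. Soc.} (3), vol.~4, pp. 257--302, 1954.

\bibitem{Wang}
Z.~Wang, ``Real interference alignment and degrees of freedom region of wireless X networks,'' arXiv:1109.2944, 2011.

\bibitem{NM}
U.~Niesen and M.~A. Maddah-Ali, ``Interference alignment: From degrees-of-freedom to constant-gap capacity approximations,'' arXiv:1112.4879, 2011.

\bibitem{SA}
I.~Shomorony and A.~S. Avestimehr, ``Degrees of freedom of two-hop wireless networks: `Everyone gets the entire cake','' arXiv:1210.2143, 2012.

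\bibitem{Carleial}
A.~B. Carleial, ``Outer bounds on the capacity of interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~29, no.~4, pp. 602--606, 1983.

\bibitem{HMN}
A.~H{\o}st-Madsen and A.~Nosratinia, ``The multiplexing gain of wireless networks,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2005.

\bibitem{CJrelay}
V.~R. Cadambe and S.~A. Jafar, ``Degrees of freedom of wireless networks with relays, feedback, cooperation and full duplex operation,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~5, pp. 2334--2344, 2009.

\bibitem{LLSW}
A.~Lapidoth, N.~Levy, S.~Shamai (Shitz), and M.~Wigger, ``Cognitive Wyner networks with clustered decoding,'' arXiv:1203.3659, 2012.

\bibitem{Mohajer}
S.~Mohajer, R.~Tandon, and H.~V. Poor, ``Generalized degrees of freedom of the symmetric $K$-user interference channel with feedback,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2012, pp. 3125--3129.

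\bibitem{CMS}
A.~Chaaban, H.~Maier, and A.~Sezgin, ``The degrees-of-freedom of multi-way device-to-device communications is limited by 2,'' arXiv:1406.3454, 2014.

\bibitem{Elmahdy}
A.~M. Elmahdy, A.~El-Keyi, Y.~Mohasseb, T.~ElBatt, M.~Nafie, K.~G. Seddik, and T.~Khattab, ``Asymmetric degrees of freedom of the full-duplex MIMO 3-way channel with unicast and broadcast messages,'' arXiv:1608.00209, 2016.

\bibitem{Gilbert}
E.~N. Gilbert, ``A comparison of signalling alphabets,'' \emph{Bell Syst. Tech. J.}, vol.~31, no.~3, pp. 504--522, 1952.

\end{thebibliography}

\end{document}
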